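\documentclass[12pt,aps,pra,floatfix,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Optimal dispersion cancellation with classical pulses of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirped-pulse interferometry reproduces the dispersion-cancelled Hong-Ou-Mandel dip with laser light. The dispersion it tolerates grows only as the square root of the pulse duration, whereas for entangled photons the growth is linear. We prove that no chirp function escapes the square-root law if the spectrum is smooth and the filter is smooth and efficient. We then construct a single pair of classical pulses that overcomes this law in the same interferometer. These pulses cancel all even orders of dispersion up to a group-delay spread asymptotically equal to their total duration. Barring exponentially weak signals, this is optimal, including the constant. At fixed accuracy the signal strength is optimal to within a logarithm. To reach accuracy $\eta$, a Hong-Ou-Mandel interferometer with slow detectors needs a duration longer by a factor of order at least $\eta^{-1/2}$, whatever the two-photon state.
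\end{abstract}
\maketitle

\section{INTRODUCTION}

Broadband interference locates an optical delay to within the coherence time of the light. Unbalanced dispersion spoils this resolution by giving each colour its own delay. The Hong-Ou-Mandel (HOM) interferometer \cite{Hong1987} offers a remedy: when the two photons have exactly anticorrelated frequencies, the even orders of dispersion drop out of the coincidence dip \cite{Steinberg1992,Abouraddy2002}.

Several classical methods imitate this effect. Some resolve the output spectrum and correlate pairs of frequencies afterwards \cite{Resch2007,Banaszek2007,Li2026}. Another adds up interferograms over a second scanned delay, and is exact for an unbounded scan and a monochromatic filter \cite{Ogawa2015,Ogawa2016}. Chirped-pulse interferometry (CPI) \cite{Kaltenbaek2008} needs neither step. One fixed pair of pulses enters a cross-correlator, and a slow photodiode records the filtered light from sum-frequency generation (SFG). CPI has been used to image biological samples \cite{Mazurek2013}.

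Light of finite duration cannot have perfect frequency correlations. Resch, Kaltenbaek, Lavoie and Biggerstaff \cite{Resch2009} worked out the consequences for Gaussian spectra of bandwidth $\sigma$ and a quadratic sample phase with coefficient $\epsilon$. For a pump bandwidth $\sigma_c\ll\sigma$, and a linear chirp with coefficient $A\gg\epsilon\gg\sigma^{-2}$, their dip widths reduce to
\begin{equation}
\label{old}
\sigma^2\tau_{HOM}^2\approx 1+\tfrac12\epsilon^2\sigma^2\sigma_c^2,
\qquad
\sigma^2\tau_{cpi}^2\approx 1+\epsilon^4\sigma^4/A^2 .
\end{equation}
The group delays in the sample are spread over $\Delta\sim\epsilon\sigma$, and the light lasts for $T\sim1/\sigma_c$ or $T\sim A\sigma$. Entangled photons therefore tolerate $\Delta\sim T$, but CPI tolerates only $\Delta\sim\sqrt{T/\sigma}$. The role of the pump linewidth was examined further in Ref.~\cite{Okano2013}. More recently, B\'erub\'e, Mazurek and Resch \cite{Berube2025} introduced nonlinear chirps that sharpen the CPI dip, but found them more sensitive to dispersion than linear chirps of the same width. They asked how chirp strength, resolution, dispersion cancellation and efficiency are related.

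Here we address that question for arbitrary pulses and filters. We first bound the tolerance of every two-photon state, Eq.~\eqref{hombound}. We then derive limits on the duration and signal of every CPI design, Eqs.~\eqref{Tbound} and \eqref{Ybound}, and show why changing the chirp function cannot remove the square root, Eq.~\eqref{sqrtlaw}. Our main result, Eqs.~\eqref{main} and \eqref{sharp}, is a pair of pulses with $T/\Delta\to1$. At fixed pulse energies their signal falls as $1/\Delta$, up to a logarithm, instead of $1/\Delta^2$.

The construction combines several known ideas. Symmetric pairs of tones are used to avoid dispersive fading in radio-over-fibre links \cite{OReilly1992}, and two-colour beating has been seen in CPI \cite{Kaltenbaek2009}. Guard intervals protect multicarrier signals against delay spread \cite{Peled1980}, and irregular spacing removes the grating lobes of sparse antenna arrays \cite{Lo1964}. To our knowledge, the resulting CPI pulses and the bounds that they meet are new.

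\section{DISPERSION CANCELLATION IN A HONG-OU-MANDEL INTERFEROMETER WITH ARBITRARY PHOTON PAIRS}

Frequencies are measured from the carrier $\omega_0$, or from $2\omega_0$ for SFG. We write $\hat g(\omega)=\int g(t)e^{i\omega t}dt$, $\|g\|^2=\int|g|^2$ and $\sinc z=(\sin z)/z$. The sample multiplies the spectrum by $e^{i\phi(\omega)}$. For any even $\phi$, photons with exactly opposite frequencies $\pm\Omega$ give the normalized coincidence rate $1-D(\tau)$, where
\begin{equation}
D(\tau)=\int_0^\infty\rho(\Omega)\cos(2\Omega\tau)\,d\Omega
\end{equation}
and $\rho$ is the probability density of $\Omega$. This ideal dip is our target. We assume that $\rho\ge\mu/B$ on $[0,B]$ for some $\mu>0$, so that $B$ sets the resolution. A rectangular spectrum has $\mu=1$, and Gaussian spectra also qualify.

We say that an interferometer \emph{tolerates the spread $\Delta$, with accuracy $\eta$ over the delay range $L$}, if its normalized signal $C$ obeys
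\begin{equation}
\label{spec}
|C(\tau)-1+D(\tau)|\le\eta\qquad\text{for all }|\tau|\le L
\end{equation}
whenever $\phi=\epsilon\omega^2$ with $|\epsilon|\le M\equiv\Delta/4B$. Neither the light nor the normalization may depend on $\epsilon$. Thus $\Delta$ is the largest difference in group delay between the frequencies $B$ and $-B$. If the light entering the reference and sample arms is confined to time intervals of lengths $T_1$ and $T_2$, we call $T=T_1+T_2$ its duration.

All of our bounds use the fact that a narrow dip contains high Fourier components. To quantify this, take $0<\gamma\le\frac12$, put $\beta=\gamma B$ and $n=\lfloor\beta L/2e\rfloor$, and define
\begin{equation}
\chi(\tau)=\cos[(2B-\beta)\tau]\,\sinc^2(\beta\tau/4)\,\sinc^n(\beta\tau/2n),
\qquad J=-\int C\chi\,d\tau ,
\end{equation}
omitting the last factor of $\chi$ if $n=0$. The transform of a product of sinc functions is a convolution of rectangles. Hence $\hat\chi$ is nonnegative and vanishes outside $2(1-\gamma)B\le|\nu|\le2B$. We also have $\int|\chi|\le4\pi/\beta$ and, since the two bands of $\hat\chi$ are disjoint, $\hat\chi\le2\pi/\beta$. For $|\tau|\ge L$, $|\chi|\le e^{-n}\sinc^2(\beta\tau/4)$.

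Now $\int\chi=0$, while $\chi(0)=1$ gives $\int D\chi=\int_0^\infty\rho(\Omega)\hat\chi(2\Omega)d\Omega\ge\pi\mu/2B$. Equation~\eqref{spec} therefore implies
\begin{equation}
\label{test}
J\ge\frac{\pi}{2B}\left(\mu-\frac{8\eta'}{\gamma}\right)
\quad\text{for any}\quad
\eta'\ge\eta+\frac{\beta}{4\pi}\int_{|\tau|>L}|C-1+D|\,|\chi|\,d\tau .
\end{equation}
In particular, $J\ge\pi\mu/4B$ if $\gamma=\frac12$ and $\eta'\le\mu/32$.

Consider a photon pair with any normalized amplitude $f(x,y)$, where $x$ and $y$ are the frequencies in the sample and reference arms. Mixed states are included by giving $f$ an extra index that is summed over. With slow detectors, the two paths to a coincidence give
\begin{eqnarray}
C(\tau)&=&\frac12\iint\left|f(x,y)e^{i\epsilon x^2+iy\tau}-f(y,x)e^{i\epsilon y^2+ix\tau}\right|^2dx\,dy\nonumber\\
&=&1-\int d\nu\,e^{-i\nu\tau}\int dm\,f_\nu(m)f^*_{-\nu}(m)\,e^{2i\epsilon\nu m},
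\label{hom}
\end{eqnarray}
where $x=m+\nu/2$, $y=m-\nu/2$ and $f_\nu(m)=f(x,y)$. Both $C$ and $1-D$ lie in $[0,2]$, so we can take $\eta'=\eta+2e^{-n}$. Let $\gamma=\frac12$ and suppose that $\eta'\le\mu/32$.

The inner integral in Eq.~\eqref{hom} is at most $h(\nu)=\|f_\nu\|\|f_{-\nu}\|$ in modulus, and $\int h\le1$. Since $J\le(4\pi/B)\int_{|\nu|\ge B}h$, Eq.~\eqref{test} gives
\begin{equation}
\label{weight}
\int_{|\nu|\ge B}h(\nu)\,d\nu\ge\frac{\mu}{16}.
\end{equation}

Next, average $C(0)$ over $\epsilon=\pm M$. The last exponential in Eq.~\eqref{hom} becomes $\cos(am)$, with $a=2M|\nu|$. The variable conjugate to $m$ is the sum of the two arrival times, which lies in an interval of length $T$. In that variable, $\cos(am)$ acts as the mean of the shifts by $\pm a$. As in the Boas-Kac inequality \cite{BoasKac}, split the interval into chains $t,t+a,t+2a,\ldots$ of at most $k=\lceil T/a\rceil$ points. On each chain the operator is a tridiagonal matrix with zero diagonal and off-diagonal entries $\frac12$. Its norm is at most
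\begin{equation}
\cos\frac{\pi}{k+1}\le1-\frac{4}{(k+1)^2}.
\end{equation}
For $|\nu|\ge B$ we have $a\ge\Delta/2$, so $k+1\le2(T+\Delta)/\Delta$. The averaged $C(0)$ is then at least $[\Delta/(T+\Delta)]^2\int_{|\nu|\ge B}h$. By Eq.~\eqref{spec} it is at most $\eta$. Using Eq.~\eqref{weight}, we find that every two-photon state needs
\begin{equation}
\label{hombound}
T\ge\Delta\left(\frac14\sqrt{\frac{\mu}{\eta}}-1\right).
\end{equation}

The Gaussian state of Ref.~\cite{Resch2009} loses visibility as $\epsilon^2\sigma^2\sigma_c^2/4\sim(\Delta/T)^2$. Equation~\eqref{hombound} shows that no engineering of the pump or crystal improves on that scaling.

\section{LIMITS TO CHIRPED-PULSE INTERFEROMETRY WITH ARBITRARY PULSES}

We keep the model of Refs.~\cite{Resch2009,Berube2025}: an instantaneous nonlinearity, perfect phase matching and undepleted fields. Let $E_1(t)$ be the field in the reference arm and $E_2(t)$ the probe entering the sample. They are arbitrary bounded pulses with energies $W_{1,2}=\|E_{1,2}\|^2$. Any such pair is obtained by sending $(E_1\pm E_2)/\sqrt2$ into the input beamsplitter. If $u$ is the probe after the sample, the SFG field in the frame of the reference is $E_3(t)=E_1(t)u(t+\tau)$. Behind a filter with transmission $0\le F\le1$, the detected energy is
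\begin{equation}
\label{signal}
I(\tau)=\int\frac{d\omega}{2\pi}F(\omega)|\hat E_3(\omega)|^2,\qquad
\hat E_3(\omega)=\int\frac{dx}{2\pi}\hat E_1(\omega-x)\hat E_2(x)e^{i\phi(x)-ix\tau}.
\end{equation}
No autocorrelation terms have been discarded.

We write $C=I/I_0$, where the constant $I_0$ is the background level, and measure the efficiency by the \emph{yield} $Y=I_0/W_1W_2$. Since $\int I\,d\tau\le W_1W_2$, we have $\int C\,d\tau\le1/Y$, and Eq.~\eqref{test} holds with
\begin{equation}
\eta'=\eta+e^{-n}\left(2+\frac{\beta}{4\pi Y}\right).
\end{equation}
The correction to $\eta$ falls exponentially with the delay range. For a long range it matters only if the yield is exponentially small.

For a quadratic phase, the transform of Eq.~\eqref{signal} with respect to delay is
\begin{eqnarray}
\label{Ihat}
\hat I(\nu)&=&\int\frac{dm}{2\pi}\,\hat E_2(x)\hat E_2^*(y)R(x,y)\,e^{2i\epsilon\nu m},\\
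R(x,y)&=&\int\frac{d\omega}{2\pi}F(\omega)\hat E_1(\omega-x)\hat E_1^*(\omega-y),
\end{eqnarray}
again with $x,y=m\pm\nu/2$. We draw three conclusions from this expression.

The first concerns the duration. For fixed $\omega$, the product $\hat E_1(\omega-x)\hat E_2(x)$ is the transform of the convolution $g$ of $E_1(-t)e^{-i\omega t}$ with $E_2(t)$. This function is confined to an interval of length $T$. Its contribution to $\hat I(\nu)$ is proportional to the ambiguity function \cite{Woodward} $\int g(t)g^*(t+2\epsilon\nu)e^{i\nu t}dt$. Therefore
\begin{equation}
\hat I(\nu)=0\qquad\text{whenever}\qquad 2|\epsilon\nu|\ge T .
\end{equation}
If $T\le(1-\gamma)\Delta$ and $\epsilon=M$, then $\hat I$ vanishes on the support of $\hat\chi$, and $J=0$. Comparing with Eq.~\eqref{test}, for all pulses and filters,
\begin{equation}
\label{Tbound}
\eta'<\gamma\mu/8\qquad\text{requires}\qquad T>(1-\gamma)\Delta .
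\end{equation}

The second conclusion concerns the yield, and holds for any duration. For the rest of this section let $\gamma=\frac12$ and $\eta'\le\mu/32$. We average $J$ over $|\epsilon|\le M$ with the weight $(1-|\epsilon|/M)/M$, as one averages over time in local smoothing estimates for dispersive equations \cite{Constantin1988}. The exponential in Eq.~\eqref{Ihat} becomes $\sinc^2(M\nu m)$. For $|\nu|\ge B$ this is at most $\min\{1,(MBm)^{-2}\}$, whose integral over $m$ is $16/\Delta$. From $I_0J=-\int\hat I\hat\chi\,d\nu/2\pi$, $\hat\chi\le4\pi/B$ and $J\ge\pi\mu/4B$, we obtain
\begin{equation}
\label{Q}
I_0\le\frac{64\,Q}{\pi^2\mu\Delta},\qquad
Q=\sup_m\int_{B\le|\nu|\le2B}|\hat E_2(x)\hat E_2(y)R(x,y)|\,d\nu .
\end{equation}
The Cauchy-Schwarz inequality gives $|R|\le W_1$ and then $Q\le4\pi W_1W_2$. Thus every design obeys
\begin{equation}
\label{Ybound}
Y\le\frac{82}{\mu\Delta}.
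\end{equation}
Both arguments are linear in $I$. They therefore also cover signals averaged over many pulse pairs, such as those of Ref.~\cite{Ogawa2015}, with $T$ the longest duration and $W_1W_2$ replaced by its mean.

The third conclusion explains the square root. Define $\kappa$, $T_e$ and $c_F$ by
\begin{equation}
\sup|\hat E_2|^2=\frac{\kappa\pi W_2}{B},\qquad
T_e=\frac{W_1^2}{\int|E_1|^4dt},\qquad
F(\omega)=\int e^{i\omega v}d\alpha(v),\qquad c_F=\int|d\alpha| .
\end{equation}
Here $\kappa$ measures how peaked the probe spectrum is, and equals 1 for a flat spectrum on $[-B,B]$. The effective length of the reference is $T_e\le T_1$. The constant $c_F$ equals 1 with no filter, and also for a Gaussian or Lorentzian passband of unit height and any width.

A single component $e^{i\omega v}$ of $F$ contributes $e^{iyv}\int E_1(t)E_1^*(t+v)e^{-i\nu t}dt$ to $R$. By Parseval's theorem and the Cauchy-Schwarz inequality, its $L^2$ norm as a function of $\nu$ is at most $W_1\sqrt{2\pi/T_e}$. The range of $\nu$ in Eq.~\eqref{Q} has length $2B$, so the integral of $|R|$ over it is at most $2c_FW_1\sqrt{\pi B/T_e}$. Hence $Q\le2\pi^{3/2}\kappa c_FW_1W_2/\sqrt{BT_e}$. In terms of $\zeta=YT_e$, Eq.~\eqref{Q} becomes
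\begin{equation}
\label{sqrtlaw}
\Delta\le\frac{73\,\kappa c_F}{\mu\zeta}\sqrt{\frac{T_e}{B}},
\qquad\text{or equivalently}\qquad
Y\le\left(\frac{73\,\kappa c_F}{\mu}\right)^2\frac{1}{\zeta B\Delta^2}.
\end{equation}

The number $\zeta$ compares the yield with that of the reference mixing with a copy of itself, unfiltered. It is of order one when the two pulses have similar envelopes and the filter passes a fixed fraction of the SFG. Strongly chirping a smooth spectrum leaves $\kappa$ of order one. This is the regime of the linear and nonlinear chirps in Refs.~\cite{Kaltenbaek2008,Resch2009,Berube2025}. Within it, no spectral phase can improve the scaling of Eq.~\eqref{old}. Equation~\eqref{sqrtlaw} also suggests a way out, which is to make $\kappa$ large by concentrating the probe into narrow lines.

\section{DISPERSION CANCELLATION WITH A STEPPED CHIRP AND A MULTITONE PROBE}

An even phase delays the frequencies $\pm\Omega$ by opposite amounts. In a chirped probe, this changes which frequencies arrive together. A steady tone, however, is unaffected when its envelope is delayed, except near the edges. We therefore keep all tones of the probe on at once, and read them out in turn with a much shorter reference.

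Choose at most $K$ frequencies $0<\Omega_k\le B$ such that the numbers $\pm\Omega_k$ are at least $3b$ apart. Give them weights $a_k>0$ with sum $S$. The pulses are
\begin{equation}
\label{pulses}
E_1(t)=\sum_k r(t-t_k)\cos\Omega_kt,\qquad
E_2(t)=p(t)\sum_k\sqrt{a_k}\,\sin\Omega_kt .
\end{equation}
The times $t_k$ are the centres of $K$ consecutive slots of length $\theta$, which fill $|t|\le T_1/2$ with $T_1=K\theta$. The reference is thus a chirped and an antichirped pulse whose frequencies change in steps. The filter can be any passband with $F=1$ for $|\omega|\le b$ and $F=0$ for $|\omega|\ge2b$.

To define the envelopes, let $q_{j,\theta}$ be the $j$-fold convolution of the uniform probability density on $|t|\le\theta/2j$. It is confined to $|t|\le\theta/2$, has transform $\sinc^j(\omega\theta/2j)$, and satisfies $\|q_{j,\theta}\|^2\ge1/\theta$. Take $r=q_{j,\theta}/\|q_{j,\theta}\|$ with $\theta=2ej/b$. The energy of $r$ outside $|\omega|\le b$ is
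\begin{equation}
\label{leak}
\lambda^2\le\frac{\theta}{\pi}\int_b^\infty\left(\frac{2j}{\theta\omega}\right)^{2j}d\omega
=\frac{2ej\,e^{-2j}}{\pi(2j-1)}\le2e^{-2j}.
\end{equation}

For the probe, put $P=\Delta+2L+T_1$, and let $p$ be the centred rectangle of unit height and length $P+w$, convolved with $q_{2\ell+1,w}$. Here $\ell\ge1$ is an integer and $w$ is the width of each edge. Then $0\le p\le1$, $p=1$ on $|t|\le P/2$, and
\begin{equation}
\label{duration}
T=\Delta+2L+2K\theta+2w .
\end{equation}
With $\omega_1=6\ell/w$, we have $|\hat p|\le(2/|\omega|)\min\{1,(\omega_1/|\omega|)^{2\ell+1}\}$. For $1\le s\le\ell$ it follows that
\begin{equation}
\label{moments}
\int\frac{d\omega}{2\pi}\,\omega^{2s}|\hat p|
\le\frac2\pi\left(\frac1{2s}+\frac1{2\ell+1-2s}\right)\omega_1^{2s}\le\omega_1^{2s}.
\end{equation}

The sample phase need not be quadratic. We allow any real $\phi$ with
\begin{equation}
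\label{class}
|\phi'|\le\Delta/2\ \text{ on }[-B,B],\qquad|\phi''|\le G\ \text{ on }[-2B,2B],
\end{equation}
where $G\ge\max\{2M,4/B^2\}$. This includes all the phases in Eq.~\eqref{spec}. The sample turns one line $p(t)e^{-ixt}$, with $|x|\le B$, into
\begin{equation}
e^{i\phi(x)-ixt}\int\frac{d\omega}{2\pi}\,\hat p(\omega)\,e^{i\psi(\omega)}e^{-i\omega[t-\phi'(x)]},
\qquad\psi(\omega)=\phi(x+\omega)-\phi(x)-\omega\phi'(x).
\end{equation}
For $|\tau|\le L$, only the times $|t|\le L+T_1/2$ overlap the reference. At those times $t-\phi'(x)$ lies on the flat top of $p$, so the integral would be exactly 1 if $\psi$ were zero. Let $\delta$ be its largest deviation from 1.

We have $|e^{i\psi}-1|\le G\omega^2/2$, by Taylor's theorem for $|\omega|\le B$ and because $GB^2\ge4$ otherwise. For a quadratic phase we can say more. Then $\psi=\epsilon\omega^2$, and the terms of orders $1$ to $\ell-1$ in the series for $e^{i\psi}$ produce derivatives of $p$, which vanish on the flat top. The remainder of the series is at most $(M\omega^2)^\ell/\ell!$. Equation~\eqref{moments} and $\ell!\ge(\ell/e)^\ell$ now give
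\begin{equation}
\label{delta}
\delta\le\frac{18G\ell^2}{w^2}\quad\text{in general},\qquad
\delta\le\left(\frac{36eM\ell}{w^2}\right)^{\ell}\quad\text{for }\phi=\epsilon\omega^2,\ |\epsilon|\le M .
\end{equation}

Let $\phi_e$ and $\phi_o$ be the even and odd parts of $\phi$. At the relevant times, $u$ differs by at most $\delta\sum_l\sqrt{a_l}\le\delta\sqrt{KS}$ from
\begin{equation}
u_0(t)=\sum_l\sqrt{a_l}\,e^{i\phi_e(\Omega_l)}\sin[\Omega_lt-\phi_o(\Omega_l)].
\end{equation}
Since $W_1\le K$, replacing $u$ by $u_0$ changes the SFG field by at most $K\delta\sqrt S$ in norm.

Now expand $E_1(t)u_0(t+\tau)$. Each pair $(k,l)$ gives four terms $r(t-t_k)e^{-i(\pm\Omega_k\pm\Omega_l)t}$, with coefficients of modulus $\sqrt{a_l}/4$. The terms at zero frequency add up to
\begin{equation}
Z(t)=\frac12\sum_k\sqrt{a_k}\,e^{i\phi_e(\Omega_k)}\sin[\Omega_k\tau-\phi_o(\Omega_k)]\,r(t-t_k).
\end{equation}
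All other terms are centred at least $3b$ from zero. By Eq.~\eqref{leak}, the amplitude filter $\sqrt F$ passes each term of the first kind, and removes each term of the second kind, with an error in norm of at most $\lambda$ times its coefficient. These errors total at most $\lambda K\sqrt{KS}$.

The slots do not overlap, so the terms of $Z$ are orthogonal and the phases $\phi_e(\Omega_k)$ drop out of $\|Z\|$. Taking $I_0=1/8$, the triangle inequality gives, for all $|\tau|\le L$,
\begin{eqnarray}
\label{CK}
&&C_K(\tau)\equiv8\|Z\|^2=\sum_ka_k\left\{1-\cos[2\Omega_k\tau-2\phi_o(\Omega_k)]\right\},\\
\label{xi}
&&\left|\sqrt{C(\tau)}-\sqrt{C_K(\tau)}\right|\le\xi\equiv\sqrt{8S}\,K\left(\delta+\sqrt{2K}\,e^{-j}\right).
\end{eqnarray}
The function $C_K$ is the HOM signal of \emph{perfectly} anticorrelated photons with a line spectrum. It contains no even order of dispersion. If $S\le2$ and $\xi\le1$, then $C_K\le4$ and $|C-C_K|\le5\xi$.

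For the yield we use the Montgomery-Vaughan inequality \cite{MV1974}. It states that, for real frequencies $x_k$ at least $d$ apart, the integral of $|\sum c_ke^{ix_kt}|^2$ over an interval of length $T_2$ is at most $(T_2+2\pi/d)\sum|c_k|^2$. Since $2\pi/3b<T_1$, it gives $W_2\le TS/2$, and so
\begin{equation}
\label{yield}
Y\ge\frac{1}{4KST}.
\end{equation}

It remains to choose the lines. Equally spaced lines make the interference recur after a delay of order $K/B$, so they would need $K\sim BL$. Irregular lines need only $K\sim\ln BL$. Suppose that $\rho$ vanishes outside $[0,B]$ and that $\rho\le\mu'/B$, where necessarily $\mu'\ge1$. Let $K\ge5$ and $BL\ge1$. Draw $v_1,\ldots,v_K$ independently and uniformly from $[0,1]$, and set
\begin{equation}
\Omega_k=\frac BK(k-1+v_k),\qquad
a_k=\frac BK\,\frac{\rho(\Omega_k)}{\min\{1,v_k+\frac12\}}.
\end{equation}
Then delete the first line, and every line with $v_{k-1}>v_k+\frac12$, by setting its weight to zero. Lines of zero weight are left out of both pulses. The surviving $\pm\Omega_k$ are at least $B/2K$ apart, so we can take $b=B/6K$.

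The denominator in $a_k$ is the probability that line $k$ survives, given $v_k$. For $k\ge2$, the mean of $a_k\cos2\Omega_k\tau$ is therefore exactly the contribution to $D(\tau)$ from the $k$th cell of width $B/K$. The missing first cell contributes at most $\mu'/K$. Each term has modulus at most $2\mu'/K$ and depends only on $v_{k-1}$ and $v_k$. The terms with even $k$ are thus independent, as are those with odd $k$, and each group has at most $K/2$ members. By Hoeffding's inequality \cite{Hoeffding}, the sum over either group differs from its mean by more than $z$ with probability at most $2\exp(-Kz^2/4\mu'^2)$.

Take $z=2\mu'\sqrt{\ln(10BLK)/K}$, and a grid of at most $2BLK$ delays that comes within $1/2BK$ of every point of $[0,L]$. The probability of a deviation above $z$ anywhere on the grid is at most $4/5$, so some draw has none. The slope of $\sum a_k\cos2\Omega_k\tau-D(\tau)$ is at most $2B(2\mu'+1)\le6B\mu'$, so leaving the grid costs at most $3\mu'/K$. For this draw and all $|\tau|\le L$,
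\begin{equation}
\label{lines}
\Big|\sum_ka_k\cos2\Omega_k\tau-D(\tau)\Big|\le2z+\frac{4\mu'}{K}
\le\eta_0\equiv5\mu'\sqrt{\frac{\ln(10BLK)}{K}} .
\end{equation}
Setting $\tau=0$ shows that $|S-1|\le\eta_0$. For every even phase obeying Eq.~\eqref{class}, the total error in Eq.~\eqref{spec} is then at most $2\eta_0+5\xi$. The lines are drawn once, and the same pulses are used on every shot.

We can now fix the parameters. Given $0<\eta\le1$, let $K$ be the least integer with $\eta_0\le\eta/4$, so that $S\le5/4$. Take $\ell=1$, $j=\lceil\ln(91K^{3/2}/\eta)\rceil$ and $w=34\sqrt{GK/\eta}$. Then $K\delta$ and $K\sqrt{2K}e^{-j}$ are each at most $\eta/64$, and $\xi\le\eta/10$. Equations~\eqref{duration} and \eqref{yield} give our main result. \emph{One pair of classical pulses reproduces the ideal dip to accuracy $\eta$, for all $|\tau|\le L$ and every even phase obeying Eq.~\eqref{class}, with}
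\begin{equation}
\label{main}
T\le\Delta+2L+\frac{66jK^2}{B}+68\sqrt{\frac{GK}{\eta}},\qquad
Y\ge\frac1{5KT},\qquad
K=O\!\left(\frac1{\eta^2}\ln\frac{2BL}{\eta}\right).
\end{equation}
The implied constant depends only on $\mu'$.

To compare this with the bounds, fix $\rho$, let $N=B\Delta\to\infty$, and let $G=O(\Delta/B)$, as for a given material of increasing thickness. At fixed $\eta$, the last two terms of $T$ are $O(\sqrt{N\ln N}/B)$ for any $L\le\Delta$. Hence $T/\Delta\to1$ if $L/\Delta\to0$. Even for $L=\Delta$ we have $T/\Delta\to3$, so the linear scaling does not depend on a short unambiguous range. For fixed $\eta<\mu/32$ and $\ln N\ll BL\le N$, the yield is within a factor $O(\ln BL)$ of the universal limit in Eq.~\eqref{Ybound}.

The accuracy can also improve as $N$ grows. Take $\eta=N^{-1/5}$ and $BL=N^{4/5}$. Equation~\eqref{main} gives $B(T-\Delta)=O(N^{4/5}\ln^3N)$. Conversely, put $\gamma=16\eta/\mu$ in Eq.~\eqref{Tbound}. Then $n$ is of order $N^{3/5}$, and for large $N$ any design with $Y\ge Be^{-\sqrt N}$ has $\eta'<2\eta=\gamma\mu/8$. Among all pulses and filters with at least this yield, the shortest possible duration is therefore
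\begin{equation}
\label{sharp}
T_{\min}=\Delta\left[1+O(N^{-1/5}\ln^3N)\right].
\end{equation}
For the same task, Eq.~\eqref{hombound} requires photon pairs that are longer by a factor of order at least $N^{1/10}$.

The constants in the random construction are large, and equally spaced lines are more economical for a short delay range. With $\Omega_k=(k-\frac12)B/K$, $a_k=1/K$ and $b=B/3K$, an even phase gives
\begin{equation}
C_K(\tau)=1-\frac{\sin2B\tau}{2K\sin(B\tau/K)} .
\end{equation}
For $B=0.1$~rad/fs and $K=10$, the dip has a full width at half maximum (FWHM) of 19~fs, and the first recurrence is at 314~fs. Choose $L=150$~fs and $\Delta=1$~ns, so that $M=2.5\times10^6$~fs$^2$. With $j=10$, $\ell=9$ and $w=6e\sqrt{M\ell}\approx77$~ps, Eqs.~\eqref{duration}, \eqref{delta} and \eqref{xi} give $T<1.5$~ns and $\xi<0.01$ for every $|\epsilon|\le M$.

Linearly chirped Gaussian pulses with the same dip width have $\sigma=0.124$~rad/fs. Stretching each of them to 1.5~ns FWHM requires $A=3.6\times10^6$~fs$^2$. By Eq.~\eqref{old}, their dip has already broadened by $\sqrt2$ at $\epsilon=\sqrt A/\sigma\approx1.5\times10^4$~fs$^2$, which is about 160 times smaller than $M$. The price in this example is the limited delay range and a yield lower by a factor of order $K$.

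\section{CONCLUSIONS}

We have determined how much dispersion a chirped-pulse interferometer can cancel with light of a given duration. The square-root law implied by Ref.~\cite{Resch2009} applies to all efficiently detected pulses with smooth spectra and filters, but it is not a limit of classical light. A stepped reference and a multitone probe cancel every even order until the spread of group delays is nearly as long as the pulses themselves. No design with an appreciable signal can do asymptotically better. The rules of thumb are that a spread $\Delta$ costs a duration $\Delta$ and reduces the signal as $1/\Delta$. A HOM interferometer needs a duration of order at least $\Delta/\sqrt\eta$ to reach accuracy $\eta$.

The HOM bound assumes slow detectors, and does not cover time-gated or spectrally resolved coincidences. We have treated a single optical path with a pure phase response, rather than a sample with many interfaces. Odd orders of dispersion remain in Eq.~\eqref{CK}, just as they do for ideal entangled photons, so they must be small or compensated separately. The upper and lower bounds on the yield differ by a factor of order $K$, and whether that factor is necessary remains open.

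\end{document}
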